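\documentclass[prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ot}{\tilde{O}}
\begin{document}
\title{Hawking radiation and the late return of massive modes:\\ a $t^{1/3}$ correction to black hole evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawking modes of a massive field with a frequency below the mass leave a black hole, turn around at a red horizon and are re-absorbed. In a stationary description emission and re-absorption cancel, and these modes are left out of the evaporation law. We show that this omits an amount of energy which grows without bound. If the emission of a Schwarzschild black hole sets in around $t=0$, the energy that has crossed any fixed sphere by time $t$ is $Lt+\mathcal{C}\,t^{1/3}+o(t^{1/3})$, where $L$ is the usual luminosity. We give $\mathcal{C}>0$ explicitly in terms of the greybody factors at threshold. The derivation starts from the Klein-Gordon equation, holds for every non-zero mass of the field, and includes all angular momenta with uniform error bounds. For flows with $U^2\propto r^{-\gamma}$ at large distance, $0<\gamma<2$, in one or three space dimensions, the exponent is $(2-\gamma)/(2+\gamma)$.
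\end{abstract}
\maketitle

\section{Introduction}

\subsection{Compensation between emission and re-absorption}

The luminosity of a black hole in a field of mass $m$ is an integral over the frequencies $\omega>m$ that can reach infinity~\cite{Hawking,Page}. Pair creation at the horizon has no such threshold. Jannes, Ma\"issa, Philbin and Rousseaux~\cite{JMPR} reconciled these facts by following the modes with $\omega<m$. Such a mode is emitted, reaches a turning point which they called a red horizon, and falls back like a boomerang. They concluded that its re-absorption compensates exactly for its emission. Coutant \emph{et al.}~\cite{Coutant} then obtained the stationary scattering matrix of solvable flows, in which the compensation appears as total reflection below threshold.

It is also known that emitted particles can accumulate in quasi-bound levels~\cite{Ternov,Kofman}. Grain and Barrau~\cite{Grain} modelled the filling of each level by a rate equation, which relaxes exponentially. There are infinitely many levels, however, and their lifetimes are unbounded. In the classical theory they produce the slow $t^{-5/6}$ tails of massive fields, found in~\cite{Koyama} and proved for each angular momentum in~\cite{PSV}. The sum over angular momenta is delicate even there~\cite{SV}.

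In the quantum theory, the approach to the stationary state is exponentially fast for massive fields on Schwarzschild--de Sitter space-time~\cite{Drouot}. For massless fields on Schwarzschild space-time, recent work derives the approach to the Unruh state~\cite{Gralla} and reports a $t^{-3}$ correction to the flux~\cite{Wilson}. In both settings the transient changes the radiated energy by a finite amount. We know of no corresponding result for a massive field in an asymptotically flat space-time.

\subsection{Failure of the compensation at finite times}

A black hole has a finite age $t$, and a boomerang can only compensate for its emission once it has returned. We will show that, for a Schwarzschild black hole of mass $M$, the energy which has crossed a sphere of any fixed radius $r_0>2M$ is
\begin{equation}\label{schw}
E(t)=Lt+\frac{3m^2(2\pi M)^{2/3}}{4\pi\,(e^{8\pi Mm}-1)}\,\mathcal{K}\,t^{1/3}+o(t^{1/3}),
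\end{equation}
with
\begin{equation}
\mathcal{K}=\sum_{\ell\ge0}(2\ell+1)\,\T_\ell^2\sum_{j\ge1}j^{2/3}(1-\T_\ell)^{j-1}.
\end{equation}
Here $\T_\ell>0$ is the limit of the greybody factor as $\omega\downarrow m$, and $c=\hbar=G=1$.

A ray picture explains the form of~\eqref{schw}. Just below threshold, a round trip to the red horizon takes the Kepler time $P\simeq2\pi Mm^3(m^2-\omega^2)^{-3/2}$. A quantum leaves the near-horizon region with probability $\T_\ell$, and is then re-absorbed after $j$ round trips with probability $\T_\ell(1-\T_\ell)^{j-1}$. It is still outside at time $s$ after its emission if $m-\omega<(m/2)(2\pi Mj/s)^{2/3}$. Integrating this bandwidth over $0<s<t$ gives $t^{1/3}$.

This argument is only heuristic. It ignores the interference between round trips, which is what creates the discrete levels, and it gives no control over the infinitely many long-lived levels of large $\ell$. The derivation below does not use it. Our assumptions are a free field, a fixed background and the standard ray-tracing model of the state produced by a collapse.

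\section{Massive modes in a black hole space-time}

\subsection{Mode equation}

We consider the Painlev\'e-Gullstrand-Lema\^itre metric of a radial flow $U(r)<0$. Outside the horizon it takes the static form
\begin{equation}
ds^2=f\,(dt^2-dx^2)-r^2d\Omega^2,
\end{equation}
with $f=1-U^2$ and $dx=dr/f$. We assume that $f$ is smooth for $r\ge r_h>0$, with $f(r_h)=0$ and $df/dr>0$. The surface gravity is $\kappa=\frac12\,df/dr|_{r_h}$. At large $r$ we assume, for some $0<\gamma<2$ and all $i\ge0$,
\begin{equation}\label{flow}
\partial_r^i\left[U^2-(r_g/r)^\gamma\right]=o(r^{-\gamma-i}).
\end{equation}
The Schwarzschild case is $\gamma=1$, $r_g=2M$.

Each partial wave $\psi/r$ of a real Klein-Gordon field obeys $\partial_t^2\psi+H\psi=0$, where $H=-\partial_x^2+V$ and
\begin{equation}
V=f\left(m^2+\frac{\ell(\ell+1)}{r^2}+\frac1r\frac{df}{dr}\right).
\end{equation}
Note that $V\ge m^2f$, and that $V$ vanishes like $e^{2\kappa x}$ at the horizon. Let $\psi_\omega$ be the solution of $H\psi_\omega=\omega^2\psi_\omega$ which is outgoing ($|\omega|>m$) or decaying ($|\omega|<m$) at infinity, normalised by
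\begin{equation}
\psi_\omega\simeq e^{i\omega x}+R_\ell(\omega)e^{-i\omega x},\qquad x\to-\infty .
\end{equation}
The greybody factor $\T_\ell(\omega)=1-|R_\ell|^2$ vanishes for $|\omega|<m$.

Let $u=t-x$, and let $g(u)$ be real and square integrable, with $\hat g(\omega)=\int g\,e^{i\omega u}du$. The wave packet that leaves the horizon with $\partial_u\psi=g$ is
\begin{equation}
\psi[g]=\int\frac{d\omega}{2\pi}\,\frac{\hat g(\omega)}{-i\omega}\,\psi_\omega(x)\,e^{-i\omega t}.
\end{equation}
We use two standard facts of one-dimensional scattering theory~\cite{Davies,Teschl}. First, this packet has energy $\|g\|^2=\int g^2du$, none of which remains to the right of a fixed point as $t\to-\infty$. Second, the $\psi_\omega$ form part of the eigenfunction expansion of $H$, so that for any function $\Phi\ge0$
\begin{equation}\label{spectral}
\int_0^\infty\frac{d\omega}{2\pi}\,\Phi(\omega^2)|\psi_\omega(x)|^2\le\Phi(H)(x,x).
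\end{equation}

The energy flux of the packet through $r_0=r(x_0)$ is
\begin{equation}
F_\ell[g](t)=-\partial_t\psi\,(\partial_x\psi-f\psi/r)\big|_{x_0}.
\end{equation}
Its integral $e_\ell[g](t)=\int_{-\infty}^tF_\ell[g]\,dt'$ is the energy outside $r_0$. This is a quadratic form in $g$, with $0\le e_\ell[g]\le\|g\|^2$.

\subsection{Quantum state}

The modes incident from infinity are empty. The modes leaving the horizon are in the vacuum of a null coordinate $p(u)$, so that in each partial wave~\cite{Hawking,Unruh,BD}
\begin{equation}\label{state}
\langle\partial_u\psi\,\partial_{u'}\psi\rangle=-\frac1{4\pi}\frac{p'(u)p'(u')}{[p(u)-p(u')-i0]^2}.
\end{equation}
The ray-tracing function $p$ is smooth, with $p'>0$. We take $p'$ constant for $u\le0$, before the collapse, and $p'\propto e^{-\kappa u}$ for $u\ge u_1>0$. In between it is arbitrary.

The choice $p=u$ gives the static ground state, which carries no flux. The mean flux through $r_0$ is therefore obtained by applying the quadratic form $F_\ell$ to the smooth kernel
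\begin{equation}\label{D}
D(u,u')=\frac1{4\pi}\left[\frac1{(u-u')^2}-\frac{p'(u)p'(u')}{[p(u)-p(u')]^2}\right]
\end{equation}
and summing over partial waves. We call $E(t)$ the integral of this flux from $0$ to $t$.

\subsection{Radiated energy}

Let $n(\omega)=(e^{2\pi\omega/\kappa}-1)^{-1}$ and, with $\mathrm{B}$ the beta function,
\begin{equation}\label{alpha}
\alpha=\frac{2\gamma}{2+\gamma}\in(0,1),\qquad
\tau=\frac{2r_g}{\gamma}\,\mathrm{B}\!\left(\frac1\alpha,\frac12\right).
\end{equation}
The general result is that, for every $m>0$, every $p$ as above and every $r_0>r_h$,
\begin{equation}\label{main}
E(t)=Lt+\frac{t^{1-\alpha}}{1-\alpha}\sum_{\ell\ge0}(2\ell+1)\,b_\ell+o(t^{1-\alpha})
\end{equation}
as $t\to\infty$. Here $L=\sum_\ell(2\ell+1)L_\ell$, and
\begin{align}
L_\ell&=\int_m^\infty\frac{d\omega}{2\pi}\,\omega\,n(\omega)\,\T_\ell(\omega),\\
b_\ell&=\frac{m^2n(m)\,\tau^\alpha}{4\pi}\,\T_\ell^2\sum_{j\ge1}j^\alpha(1-\T_\ell)^{j-1}.\label{b}
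\end{align}
Every $b_\ell$ is positive, and the sum over $\ell$ converges. For a Schwarzschild black hole, $\alpha=2/3$ and $\tau=2\pi M$, which gives~\eqref{schw}.

Sections~\ref{S:R}--\ref{S:HR} contain the proof. From now on $c$ and $C$ denote positive constants. These, and the constants implied by $\lesssim$ and $\asymp$, do not depend on $\ell$, $\omega$ or $t$. Lengths and times are measured in an arbitrary fixed unit.

\section{Determination of the reflection amplitude near threshold}\label{S:R}

Write the mode equation as $\psi''+Q\psi=0$, with
\begin{equation}
Q=k^2+W,\qquad k^2=\omega^2-m^2,\qquad W=m^2-V.
\end{equation}
Put $x_\ell=C_0(\ell+1)^{2/(2-\gamma)}$ with $C_0$ large. For $x\ge x_\ell$ the centrifugal term is small compared with $m^2U^2$, and~\eqref{flow} gives
\begin{equation}\label{W}
W\asymp x^{-\gamma},\quad -W'\asymp x^{-\gamma-1},\quad |W''|\lesssim x^{-\gamma-2}.
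\end{equation}

We use the WKB theorem with error bounds (\cite{Olver}, Ch.~6). On an interval $[x_\ell,x_e]$ where $Q\ne0$ and $\mathrm{Im}\sqrt Q\ge0$, there is a solution with
\begin{align}
\chi&=Q^{-1/4}\exp\Big(i\!\int_{x_\ell}^x\!\sqrt Q\Big)\,[1+O(\epsilon)],\nonumber\\
\chi'/\chi&=i\sqrt Q\,[1+O(\epsilon)],\label{WKB}
\end{align}
provided that
\begin{equation}
\epsilon(x)=\frac{|Q'|}{|Q|^{3/2}}+\int_x^{x_e}\big|Q^{-1/4}(Q^{-1/4})''\big|
\end{equation}
is small. The correction factor solves a Volterra equation whose kernel is bounded by this integrand.

If $|Q|\gtrsim W$, the integrand is $\lesssim Wx^{-2}|Q|^{-3/2}\lesssim x^{\gamma/2-2}$. Hence $\epsilon$ is small for all $\ell$ when $C_0$ is large. Let $\chi_m$ be the solution for $k=0$ and $x_e=\infty$. At fixed $\ell$, dominated convergence in the Volterra equation shows that $\chi\to\chi_m$ and $\chi'\to\chi_m'$ locally uniformly as $k^2\to0$ and $x_e\to\infty$.

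\subsection{$\omega\ge m$}

For $k^2$ in the closed first quadrant, we take $x_e=\infty$. Then $|Q|\asymp|k^2|+W$. For $y\ge x$ we have $W(y)/|Q(y)|\lesssim W(x)/|Q(x)|$ and $|Q(y)|\gtrsim(x/y)^\gamma|Q(x)|$, so that
\begin{equation}\label{eps}
\epsilon(x)\lesssim\frac{W}{x|Q|^{3/2}}.
\end{equation}
Near the horizon $\chi_m\simeq Ae^{imx}+Be^{-imx}$, and conservation of the Wronskian gives $m(|A|^2-|B|^2)=1$. The greybody factor therefore has the positive limit
\begin{equation}
\T_\ell=\lim_{\omega\downarrow m}\T_\ell(\omega)=1-|B/A|^2 .
\end{equation}

\subsection{$\omega<m$}

Fix $\ell$ and let $\omega\uparrow m$. The red horizon $x^*$, defined by $W(x^*)=|k^2|$, recedes as $x^*\simeq r_g|m/k|^{2/\gamma}$. In the variable $y=x/x^*$, the function $Q/|k^2|$ tends to $y^{-\gamma}-1$ on $[1/2,2]$, with all its derivatives. The WKB parameter $|k|x^*$ tends to infinity, because $\gamma<2$.

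The Airy approximation at a simple turning point (\cite{Olver}, Ch.~11, Theorem~3.1) thus holds uniformly on this interval. Since $Q<0$ beyond $x^*$, the decaying solution has $\psi'/\psi<0$ at $y=2$, and its Bi component is exponentially small. At $y=1/2$ it is therefore proportional to
\begin{equation}
Q^{-1/4}\Big[\cos\Big(\int_x^{x^*}\!\sqrt Q-\frac\pi4\Big)+o(1)\Big],
\end{equation}
with the corresponding estimate for its derivative.

On $[x_\ell,x^*/2]$ we have $Q\asymp W$, so~\eqref{WKB} applies with $x_e=x^*/2$. It follows that $\psi_\omega\propto\chi+[e^{i\theta}+o(1)]\bar\chi$, where
\begin{equation}
\theta(\omega)=2\int_{x_\ell}^{x^*}\!\sqrt Q\,dx-\frac\pi2 .
\end{equation}
Since $\chi\to\chi_m$ and $V$ is integrable at the horizon,
\begin{equation}\label{Mob}
R_\ell(\omega)=\mathcal M(e^{i\theta})+o(1),\qquad
\mathcal M(\zeta)=\frac{B+\bar A\zeta}{A+\bar B\zeta}.
\end{equation}
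The Taylor coefficients $q_j$ of $\mathcal M$ satisfy $\sum_{j\ge0}|q_j|^2=1$, with
\begin{equation}\label{q}
|q_0|^2=1-\T_\ell,\qquad|q_j|^2=\T_\ell^2(1-\T_\ell)^{j-1}\quad(j\ge1).
\end{equation}
This is the multiple-reflection series that also underlies the classical tails~\cite{Koyama,PSV}.

Finally, $\theta'(\omega)=2\omega\int_{x_\ell}^{x^*}Q^{-1/2}dx$ is the round-trip time. By~\eqref{W} we can take the limit under the integral in the variable $y$. As $\int_0^1(y^{-\gamma}-1)^{-1/2}dy=\gamma^{-1}\mathrm{B}(1/\alpha,1/2)$, we find
\begin{equation}\label{P}
\theta'(\omega)=\tau\left(\frac{m^2}{m^2-\omega^2}\right)^{1/\alpha}[1+o(1)].
\end{equation}

\section{Wave packets and return times}\label{S:packets}

\subsection{Decomposition of the state}

Define a real, even wave packet $h$ by
\begin{equation}
\hat h=\sqrt S,\qquad S(\omega)=\tfrac12|\omega|\,n(|\omega|).
\end{equation}
The function $\hat h$ is continuous, smooth on each closed half-line, and decays exponentially with its derivatives. Hence $h$ and all its derivatives are $O((1+|u|)^{-2})$.

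We write the state as a steady emission of copies of $h$ starting at $u=0$, plus a remainder:
\begin{equation}\label{split}
D(u,u')=\int_0^\infty h(u-s)h(u'-s)\,ds+D_1(u,u').
\end{equation}
The kernel $D_1$ and each of its derivatives are
\begin{equation}\label{D1}
O\big((1+|u|+|u'|)^{-2}\big).
\end{equation}
To see this, distinguish three cases.

(i) If $u,u'\le0$, then $D=0$, and the integral in~\eqref{split} obeys~\eqref{D1}.

(ii) If $u,u'\ge u_1$, then $D$ is the thermal kernel $\int(d\omega/2\pi)\,Se^{-i\omega(u-u')}$. This equals the integral in~\eqref{split} extended to all $s$. So $D_1$ is the integral over $s<0$, which obeys~\eqref{D1}.

(iii) Otherwise, taking $u\le u'$, we have $u<u_1$ and $u'>0$. Outside a compact set, $u'-u\gtrsim1+|u|+|u'|$. The first term of~\eqref{D} and the integral in~\eqref{split} are $O((u'-u)^{-2})$. The second term of~\eqref{D} is $O(e^{-\kappa u'}(1+|u|)^{-2})$, because $p(u')-p(u)\gtrsim1+|u|$. The same bounds hold for derivatives.

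The first term of~\eqref{split} produces, at time $t$, the flux
\begin{equation}\label{flux}
\int_0^\infty F_\ell[h](t-s)\,ds=e_\ell[h](t).
\end{equation}

\subsection{Bounds at a fixed position}

Since $V\ge c$ for $x\ge0$, any function satisfies $|\psi(x)|^2\lesssim(1+|x|)\int(|\psi'|^2+V|\psi|^2)$. Equivalently, $H^{-1}(x,x)\lesssim1+|x|$. By~\eqref{spectral},
\begin{equation}\label{local}
\int_0^\infty\frac{d\omega}{\omega^2}\,|\psi_\omega(x)|^2\lesssim1+|x|.
\end{equation}
This bound is uniform in $\ell$, whatever resonances are present. Derivatives are controlled by the mode equation:
\begin{equation}\label{der}
|\psi_\omega'(x)|^2\lesssim(1+\omega^2+\ell^2)^2\int_{x-1}^{x+1}|\psi_\omega|^2 .
\end{equation}

Let $\ell$ be large and $\omega\le c\ell$. Then $V-\omega^2\gtrsim\ell^2$ for $|x-x_0|\le2$. By the maximum principle, $|\psi_\omega(x)|\lesssim e^{-c\ell}\sum_\pm|\psi_\omega(x_0\pm2)|$ for $|x-x_0|\le1$. On the other hand, Plancherel's theorem bounds $\int|F_\ell[g]|\,dt$ by a constant times
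\begin{equation}
\int_0^\infty\! d\omega\,|\hat g|^2(1+\omega^{-2})\big(|\psi_\omega(x_0)|^2+|\psi_\omega'(x_0)|^2\big).
\end{equation}
Splitting this integral at $c\ell$ and using~\eqref{local} and~\eqref{der}, we obtain for large $\ell$
\begin{equation}\label{highl}
\sup_te_\ell[g](t)\lesssim e^{-c\ell}\sup_\omega|\hat g|^2+\sup_{\omega>c\ell}\omega^6|\hat g|^2 .
\end{equation}

This disposes of $D_1$. Let $g_0(u)=u^5e^{-u}/5!$ for $u>0$, and $g_0=0$ otherwise, so that $(1+\partial_u)^6g_0=\delta$. Then
\begin{equation}
D_1(u,u')=\int ds\,g_0(u-s)\,d_s(u'),
\end{equation}
where $d_s=(1+\partial_s)^6D_1(s,\cdot)$. By~\eqref{D1}, $\|d_s\|\lesssim(1+|s|)^{-3/2}$. Since $|\hat g_0|^2=(1+\omega^2)^{-6}$, Eq.~\eqref{highl} gives $e_\ell[g_0]\lesssim(\ell+1)^{-6}$. The Cauchy-Schwarz inequality for the positive form $e_\ell$ now shows that $D_1$ contributes $\lesssim(\ell+1)^{-3}$ to the energy outside $r_0$, at any time. Summed with weight $2\ell+1$, its contribution to $E(t)$ is bounded.

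Equation~\eqref{highl} also gives $e_\ell[h]\lesssim e^{-c\ell}$. The same holds for $L_\ell$, because $L_\ell=\int F_\ell[h]\,dt$. From now on we set
\begin{equation}
X=(\ln t)^2,\qquad\eta=1/t .
\end{equation}
The partial waves with $\ell>X$ contribute $O(1)$ to both $E(t)$ and $Lt$. We write $\Ot(y)$ for a quantity bounded by $y$ times a fixed power of $\ln t$, uniformly in $\ell\le X$.

\subsection{Energy balance}

The packet $h$ returns to the horizon as a signal $\rho_\ell$, with $\hat\rho_\ell=R_\ell\hat h$. Thus $\|h\|^2-\|\rho_\ell\|^2=L_\ell$. The energy that comes back with a delay larger than $s$ is
\begin{equation}
\mu_\ell(s)=\int_s^\infty\rho_\ell^2 .
\end{equation}

For $\psi=\psi[h]$, let $a_\pm=\frac12(\partial_t\psi\mp\partial_x\psi)$ at $x=-X$. The mode equation gives
\begin{equation}
\frac d{dx}\Big[e^{\mp i\omega x}\Big(\psi_\omega\pm\frac{\psi_\omega'}{i\omega}\Big)\Big]=\pm\frac{e^{\mp i\omega x}}{i\omega}V\psi_\omega .
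\end{equation}
Integrating from $-\infty$ to $-X$ and using~\eqref{local}, we get
\begin{multline}\label{apm}
\|a_+-h(\cdot+X)\|+\|a_--\rho_\ell(\cdot-X)\|\\
\lesssim\int_{-\infty}^{-X}V\sqrt{1+|x|}\,dx=O(t^{-2}).
\end{multline}

Let $e^X(s)$ be the integral of $\frac12[(\partial_t\psi)^2+(\partial_x\psi)^2+V\psi^2]$ over $x>-X$ at time $s$. Its time derivative is $a_+^2-a_-^2$. Hence, uniformly in $s$,
\begin{equation}\label{balance}
e^X(s)=\int_{-\infty}^{s+X}\!h^2-\int_{-\infty}^{s-X}\!\rho_\ell^2+O(t^{-2}).
\end{equation}
The difference $e^X-e_\ell[h]$ consists of the energy in $-X<x<x_0$ and a multiple of $\psi(x_0)^2$. By Plancherel's theorem, \eqref{local} and~\eqref{der}, its absolute value integrates over all times to $\Ot(1)$.

We now integrate~\eqref{balance} over $0<s<t$. The shifts by $X$ cost $O(X)$, and $\int|u|h^2du$ is finite. With~\eqref{flux}, this gives
\begin{equation}\label{reduction}
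E(t)=Lt+\sum_{\ell\le X}(2\ell+1)N_\ell(t)+\Ot(1),
\end{equation}
where $N_\ell(t)=\int_0^t\mu_\ell(s)\,ds$.

We will estimate $N_\ell$ through
\begin{equation}
J_\ell(\eta)=\int(1-e^{-2\eta|s|})\,\rho_\ell(s)^2ds .
\end{equation}
Since $\min(|s|,t)\lesssim t(1-e^{-2|s|/t})$, we have
\begin{equation}\label{NJ}
N_\ell(t)\lesssim t\,J_\ell(1/t).
\end{equation}
Moreover $e^X\ge0$, so~\eqref{balance} implies $\int_{-\infty}^{-s}\rho_\ell^2\le\int_{-\infty}^{2X-s}h^2+O(t^{-2})$. Negative delays therefore contribute $\Ot(\eta)$ to $J_\ell$, and
\begin{equation}\label{Laplace}
J_\ell(\eta)=2\eta\int_0^\infty e^{-2\eta s}\mu_\ell(s)\,ds+\Ot(\eta).
\end{equation}

\subsection{Passage to frequency space}

Let $\langle\Phi\rangle$ be the average of $\Phi(\omega')$ with the Poisson weight $(\eta/\pi)/[(\omega'-\omega)^2+\eta^2]$, and let
\begin{equation}
v[\Phi](\omega)=\langle|\Phi|^2\rangle-|\langle\Phi\rangle|^2
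\end{equation}
be its variance. Then $\sqrt v$ is a seminorm in $\Phi$, and $v[\Phi]\le\langle|\Phi-z_0|^2\rangle$ for any number $z_0$. Plancherel's theorem gives $J_\ell=\int v[\hat\rho_\ell]\,d\omega/2\pi$.

It is convenient to set $V$ to zero for $x<-X$. The modes of this truncated potential are $\tilde\psi=e^{i\omega(x+X)}+\tilde Re^{-i\omega(x+X)}$ for $x\le-X$, and they also satisfy~\eqref{spectral} and~\eqref{local}. With $w=\tilde\psi'/\tilde\psi$,
\begin{equation}\label{Rt}
\tilde R=\frac{i\omega-w(-X)}{i\omega+w(-X)}.
\end{equation}
For $\mathrm{Im}\,\omega>0$, an integration by parts gives
\begin{equation}
-w|\tilde\psi|^2\big|_{-X}=\int_{-X}^\infty\big[|\tilde\psi'|^2+(V-\omega^2)|\tilde\psi|^2\big].
\end{equation}
As $V\ge0$, this shows that $\mathrm{Re}[w(-X)/i\omega]>0$. So $\tilde R$ is analytic, with $|\tilde R|\le1$, in the upper half-plane, and $\langle\tilde R\rangle=\tilde R(\omega+i\eta)$.

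We replace $\hat\rho_\ell$ by $\tilde R$ in three steps, each of which changes $J_\ell^{1/2}$ by $\Ot(\eta^{1/2})$.

First, multiply $\hat\rho_\ell(\omega')$ by $e^{2i\omega'X}$. Compared with the constant phase $e^{2i\omega X}$, the squared error is at most $2(1-e^{-2\eta X})\|\rho_\ell\|^2$.

Second, $\hat a_-=\tilde R\hat a_+$, so~\eqref{apm} shows that $e^{2i\omega X}\hat\rho_\ell$ and $\tilde R\hat h$ differ by $O(t^{-2})$ in $L^2$.

Third, replace $\hat h(\omega')$ by $\hat h(\omega)$. The squared error is at most $2\int(1-e^{-\eta|s|})h^2ds\lesssim\eta$.

Since $v[\tilde R]$ is even in $\omega$, the outcome is
\begin{equation}\label{JI}
J_\ell^{1/2}=I_\ell^{1/2}+\Ot(\eta^{1/2}),\qquad I_\ell=\int_0^\infty\frac{d\omega}\pi\,S\,v[\tilde R].
\end{equation}

\section{Contribution of each frequency range}

\subsection{$\omega>m$}

For two frequencies above threshold, let $\Delta=\omega_1^2-\omega_2^2$. The Wronskian identity reads $[\tilde\psi_1\tilde\psi_2(w_1-w_2)]'=-\Delta\tilde\psi_1\tilde\psi_2$. For $x\ge x_\ell$, it follows that
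\begin{equation}
Y=\tilde\psi_1\tilde\psi_2\Big(w_1-w_2+\frac\Delta{w_1+w_2}\Big)
\end{equation}
has derivative $-\Delta\tilde\psi_1\tilde\psi_2(w_1+w_2)'/(w_1+w_2)^2$. Also $Y\to0$ at infinity, where $w\to ik$. Integrating both identities and letting $\omega_2\to\omega_1$, we find
\begin{equation}\label{dw}
\tilde\psi^2\frac{\partial w}{\partial(\omega^2)}\Big|_{-X}=\int_{-X}^{x_\ell}\!\tilde\psi^2-\frac{\tilde\psi^2}{2w}\Big|_{x_\ell}+\int_{x_\ell}^\infty\frac{\tilde\psi^2w'}{2w^2}.
\end{equation}

For $x\ge x_\ell$, Eqs.~\eqref{WKB} and~\eqref{eps} give $|w|\asymp\mathrm{Im}\,w\asymp\sqrt Q$ and $|w'|=|Q+w^2|\lesssim W/(x\sqrt Q)$. Flux conservation gives $|\tilde\psi|^2\,\mathrm{Im}\,w\le\omega$. The last integrand in~\eqref{dw} is thus $\lesssim\omega|W'|/(k^2+W)^2$, and the last two terms are $\lesssim\omega/k^2$.

By~\eqref{Rt}, $\partial_\omega\tilde R$ equals $(1-\tilde R^2)/2\omega$ plus $i$ times the left-hand side of~\eqref{dw}. Hence
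\begin{equation}
|\partial_\omega\tilde R|\lesssim\frac\omega{k^2}+\int_{-X}^{x_\ell}|\tilde\psi|^2,
\end{equation}
and~\eqref{local} yields $\int_{m+\eta}^\infty\omega^{-2}|\partial_\omega\tilde R|\,d\omega=\Ot(1)$.

For $\omega>m+2\eta$, put $d=\min(1,(\omega-m)/2)$. From $v\le2\langle|\tilde R(\omega')-\tilde R(\omega)|\rangle$ we obtain
\begin{equation}
v[\tilde R]\lesssim\frac\eta d+\int_{-d}^d\min\Big(1,\frac\eta{|y|}\Big)|\partial_\omega\tilde R(\omega+y)|\,dy .
\end{equation}
For $m<\omega<m+2\eta$ we use $v\le1$. Altogether,
\begin{equation}\label{above}
\int_m^\infty S\,v[\tilde R]\,d\omega=\Ot(\eta).
\end{equation}
The escaping modes therefore add at most powers of $\ln t$ to $Lt$.

\subsection{$\omega<m-\delta$}

Below threshold, $\tilde R$ continues analytically to the real axis, where it has modulus one. For such a function, Julia's lemma~\cite{Sarason} states that the phase increases with $\omega$ and that
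\begin{equation}
\frac{|\tilde R(\omega)-\tilde R(\omega+i\eta)|^2}{1-|\tilde R(\omega+i\eta)|^2}\le\frac\eta2\,|\partial_\omega\tilde R(\omega)| .
\end{equation}
The numerator is at least $(1-|\tilde R(\omega+i\eta)|)^2$. Therefore
\begin{equation}\label{Julia}
v[\tilde R]\le1-|\tilde R(\omega+i\eta)|^2\le2\eta\,|\partial_\omega\tilde R| .
\end{equation}

Now $\tilde R=-1$ exactly when $\omega^2$ is a Dirichlet eigenvalue of $H$ on $(-X,\infty)$. The change of phase over $(0,m-\delta)$ is thus at most $2\pi(\nu+1)$, where $\nu$ counts the eigenvalues below $(m-\delta)^2$.

Calogero's bound~\cite{Calogero} states that a non-positive, non-decreasing potential $\mathcal V$ on a half-line has at most $(2/\pi)\int|\mathcal V|^{1/2}$ negative Dirichlet eigenvalues. Since $V\ge m^2f$ and $f$ increases, we have for small $\delta$
\begin{equation}
\nu\le\frac2\pi\int_{-X}^\infty\big[(m-\delta)^2-m^2f\big]_+^{1/2}dx\lesssim X+\delta^{1-1/\alpha}.
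\end{equation}
Hence, uniformly in $\ell$,
\begin{equation}\label{below}
\int_0^{m-\delta}v[\tilde R]\,d\omega\lesssim\eta\,\delta^{1-1/\alpha}+\Ot(\eta).
\end{equation}

\subsection{Just below threshold (fixed $\ell$)}

Put $\omega=m-\xi\eta^\alpha$, with $1/\Xi\le\xi\le\Xi$ for a fixed large $\Xi$. By~\eqref{P},
\begin{equation}
\eta\,\theta'(\omega)\to\lambda(\xi)=\tau\,(m/2\xi)^{1/\alpha}
\end{equation}
uniformly. Near threshold $\psi_\omega$ is bounded for $x<0$, so $\tilde R=e^{2i\omega X}R_\ell+o(1)$. Since $\eta X\to0$ and $\eta\ll\eta^\alpha$, Eq.~\eqref{Mob} gives
\begin{equation}
\tilde R(\omega+\eta\sigma)=e^{2i\omega X}\mathcal M\big(e^{i\theta(\omega)+i\lambda\sigma}\big)+o(1),
\end{equation}
uniformly for bounded $\sigma$. The Poisson average of $e^{ij\lambda\sigma}$ is $e^{-j\lambda}$, and $\tilde R$ is bounded. Thus
\begin{equation}
v[\tilde R]=1-\big|\mathcal M(e^{i\theta-\lambda})\big|^2+o(1).
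\end{equation}

As a function of $\xi$, the phase $\theta$ has the large derivative $-\eta^{\alpha-1}[\lambda(\xi)+o(1)]$. This derivative is constant, up to a factor $1+o(1)$, over each period of $e^{i\theta}$. In the integral over $\xi$ we may therefore average over $\theta$, which replaces $v$ by
\begin{equation}
\sum_{j\ge1}|q_j|^2\big(1-e^{-2j\lambda}\big).
\end{equation}
At this step the interference between different numbers of round trips drops out.

The range $0<\xi<1/\Xi$ contributes $O(\eta^\alpha/\Xi)$ to $I_\ell$, because $v\le1$. The range $\xi>\Xi$ contributes $O(\eta^\alpha\Xi^{1-1/\alpha})+\Ot(\eta)$, by~\eqref{below}. The range $\omega>m$ is covered by~\eqref{above}. We let $\eta\to0$ and then $\Xi\to\infty$, and use
\begin{equation}
\int_0^\infty\big(1-e^{-2j\lambda(\xi)}\big)d\xi=\frac m2\,(2j\tau)^\alpha\,\Gamma(1-\alpha).
\end{equation}
With~\eqref{q}, \eqref{JI} and $S(m)=m\,n(m)/2$, the result is
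\begin{equation}\label{fixed}
J_\ell(\eta)=b_\ell\,\Gamma(1-\alpha)\,(2\eta)^\alpha\,[1+o(1)],
\end{equation}
with $b_\ell$ given by~\eqref{b}.

\subsection{Just below threshold (large $\ell$)}

To sum over $\ell$ we need a uniform bound. Let $\ell_0\le\ell\le X$, with $\ell_0$ a large constant, and choose
\begin{equation}
\delta=\ell^{3\alpha/(1-\alpha)}\eta^\alpha .
\end{equation}
The right-hand side of~\eqref{below} is then $\ell^{-3}\eta^\alpha+\Ot(\eta)$. In the remaining window $m-\delta<\omega<m$, we compare the centrifugal barrier with a mirror.

Put $y_\ell=c_1\ell^{2/(2-\gamma)}$, with $c_1$ small enough that
\begin{equation}\label{barrier}
V-m^2\ge\beta(\beta+1)/x^2\quad(1\le x\le y_\ell),\qquad\beta=c\ell .
\end{equation}
Let $\psi^D$ and $R^D$ be the mode and the reflection amplitude of the truncated potential with the condition $\psi^D(y_\ell)=0$, normalised like $\tilde\psi$. Evaluating the Wronskian of $\tilde\psi$ and $\psi^D$ at $-X$ and at $y_\ell$ gives
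\begin{equation}\label{mirror}
\tilde R-R^D=\frac{\tilde\psi(y_\ell)\,\partial_x\psi^D(y_\ell)}{2i\omega}.
\end{equation}
We bound the two factors in turn, for $m-2\delta\le\omega\le m$.

Define $x_-$ by $\ell^2e^{2\kappa x_-}=C_1$, with $C_1$ large. Then $\int_{-\infty}^{x_-}V\lesssim1$, and Gronwall's inequality gives $|\psi^D(x_-)|\lesssim1$. On $[x_-,y_\ell]$ we have $V\ge m^2$, so $|\psi^D|$ decreases there and $|\psi^D(1)|\lesssim1$. By~\eqref{barrier}, Sturm comparison with the solutions $x^{\beta+1}$ and $x^{-\beta}$ gives
\begin{equation}
|\psi^D(1)|\ge|\partial_x\psi^D(y_\ell)|\,\frac{y_\ell^{\beta+1}-y_\ell^{-\beta}}{2\beta+1}.
\end{equation}
Hence
\begin{equation}\label{tunnel}
|\partial_x\psi^D(y_\ell)|\lesssim e^{-c\ell\ln\ell}.
\end{equation}

The factor $\tilde\psi(y_\ell)$ is large at resonances, but we only need its average. Let $\mathcal G$ be the Green function of the truncated potential at $\omega^2=m^2+i\delta$, and let $\chi$ be the decaying solution~\eqref{WKB} at this frequency. By~\eqref{spectral},
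\begin{equation}\label{Green}
\int_{m-2\delta}^m\!|\tilde\psi(y_\ell)|^2d\omega\lesssim\delta\,\mathrm{Im}\,\mathcal G(y_\ell,y_\ell)\le\frac{\delta\,|\chi|^2}{\mathrm{Im}(\bar\chi\chi')}\bigg|_{y_\ell}.
\end{equation}
The last step uses $1/\mathcal G(y,y)=w_--\chi'/\chi$, where the logarithmic derivative $w_-$ of the solution decaying to the left has $\mathrm{Im}\,w_-<0$.

The current $\mathrm{Im}(\bar\chi\chi')$ has derivative $-\delta|\chi|^2$, so it is larger at $y_\ell$ than at $x_\ell$. At $x_\ell$ it is $\gtrsim(\ell/x_\ell)|\chi(x_\ell)|^2$, by~\eqref{WKB}. On $[y_\ell,x_\ell]$ we have $|Q|\lesssim\ell^2/x_\ell^2$ for large $t$, because $\delta=\Ot(\eta^\alpha)$ and $\ell\le X$. Gronwall's inequality then gives $|\chi(y_\ell)|\le e^{C\ell}|\chi(x_\ell)|$. The right-hand side of~\eqref{Green} is thus at most $\delta e^{C\ell}$. With~\eqref{mirror} and~\eqref{tunnel},
\begin{equation}\label{close}
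\int_{m-2\delta}^m|\tilde R-R^D|^2d\omega\lesssim\delta\,e^{-c\ell\ln\ell}.
\end{equation}

We now use $v[\tilde R]\le2v[R^D]+2\langle|\tilde R-R^D|^2\rangle$ and integrate over $(m-\delta,m)$. The bound~\eqref{Julia} also applies to $R^D$. The interval $(-X,y_\ell)$ has at most $m(X+y_\ell)/\pi$ Dirichlet eigenvalues below $m^2$, so the first term gives $\Ot(\eta)$. In the second term, the frequencies $\omega'$ in $[m-2\delta,m]$ are covered by~\eqref{close}, and the tails of the Poisson weight give $O(\eta\ln t)$. Adding~\eqref{above} and~\eqref{below}, and using~\eqref{JI}, we conclude that
\begin{equation}\label{uniform}
J_\ell(\eta)\lesssim\ell^{-3}\eta^\alpha+\Ot(\eta),\qquad\ell_0\le\ell\le X.
\end{equation}

\section{Hawking radiation}\label{S:HR}

By~\eqref{Laplace} and~\eqref{fixed}, the Laplace transform of $\mu_\ell$ behaves as $b_\ell\Gamma(1-\alpha)z^{\alpha-1}$ when its argument $z\downarrow0$. The function $\mu_\ell$ is positive and monotone, so Karamata's Tauberian theorem (\cite{Feller}, Sec.~XIII.5) gives
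\begin{equation}\label{tail}
\mu_\ell(s)\sim b_\ell\,s^{-\alpha},\qquad N_\ell(t)\sim\frac{b_\ell\,t^{1-\alpha}}{1-\alpha}.
\end{equation}
For $\ell_0\le\ell\le X$, Eqs.~\eqref{NJ} and~\eqref{uniform} give $N_\ell(t)\lesssim\ell^{-3}t^{1-\alpha}+\Ot(1)$. In particular $b_\ell\lesssim\ell^{-3}$, and the sum in~\eqref{main} converges.

For any fixed $\ell_1\ge\ell_0$, the terms of~\eqref{reduction} with $\ell>\ell_1$ add up to $O(t^{1-\alpha}/\ell_1)+\Ot(1)$. We apply~\eqref{tail} to the other terms, and let $t\to\infty$ and then $\ell_1\to\infty$. This proves~\eqref{main}.

Equation~\eqref{tail} makes the boomerang picture of~\cite{JMPR} quantitative. All the sub-threshold energy does return, since $\mu_\ell(s)\to0$. But the mean return time $\int_0^\infty\mu_\ell\,ds$ is infinite, and so the backlog never stops growing. Its leading term depends neither on $r_0$ nor on $p$. It would also be unaffected by adding excitations of finite total energy to the state, since these change $E(t)$ by a bounded amount.

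To first order in $\hbar$, Einstein's equations give $M-E(t)$ for the mass inside $r_0$, up to a constant. A Schwarzschild black hole is therefore lighter than the usual evaporation law predicts, by an amount that grows as $t^{1/3}$. The difference is stored in bound orbits outside $r_0$.

The limit $Mm\ll1$ provides a check, which is not part of the proof. The $s$-wave then dominates, with $\T_0\simeq32\pi(Mm)^3$~\cite{UnruhAbs}, and $\mathcal K\simeq\Gamma(5/3)\,\T_0^{1/3}$. The correction in~\eqref{schw} becomes
\begin{equation}
m\,n(m)\,\Gamma(2/3)\,\big(16M^5m^6\,t\big)^{1/3}.
\end{equation}
The hydrogenic $s$-level of principal quantum number $N$ has the width $\T_0/P=16M^5m^6/N^3$. If each level relaxes at this rate to the occupation number $n(m)$, in the manner of~\cite{Grain}, the sum over $N$ gives the same expression at late times. For $Mm\gtrsim1$ the lowest partial waves have no narrow levels, but~\eqref{schw} still holds.

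\section{Analogue gravity}

The one-dimensional flows of~\cite{JMPR} have a single channel, with $V=m^2f$ and flux $-\partial_t\psi\,\partial_x\psi$. The derivation applies to it as it does to $\ell=0$. The energy that has crossed a fixed point is
\begin{equation}\label{oneD}
E(t)=L_0t+\frac{2+\gamma}{2-\gamma}\,b_0\,t^{\frac{2-\gamma}{2+\gamma}}\,[1+o(1)].
\end{equation}
Here $L_0$ and $b_0$ are computed from the transmission probability of the one-dimensional flow. When backscattering is negligible, $b_0$ reduces to $m^2n(m)\tau^\alpha/4\pi$.

Laboratory flows usually tend to a non-zero subsonic velocity $U_\infty$. Put $f_\infty=1-U_\infty^2$, and suppose that $(U^2-U_\infty^2)/f_\infty$ satisfies~\eqref{flow} in place of $U^2$. The one-dimensional proof only involves the potential $V(x)$. Equation~\eqref{oneD} therefore holds after the replacements $m\to m\sqrt{f_\infty}$ and $r_g\to r_g/f_\infty$.

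The exponent is thus set by the way the flow approaches its asymptotic value, which can be controlled in an analogue system. It tends to one for a very slow approach, and to zero as $\gamma\to2$. We have not included short-distance dispersion or damping. In a sample of finite length, the law can only be expected to hold until the relevant red horizons, at distances of order $r_g(t/r_g)^{2/(2+\gamma)}$, reach the boundary.

\section{Conclusions}

The re-absorption of massive Hawking modes with $\omega<m$ balances their emission only in the limit of infinite time, and the accumulated imbalance diverges. For a Schwarzschild black hole it is the $t^{1/3}$ term in~\eqref{schw}. Its coefficient is fixed by $M$, $m$ and the greybody factors at threshold, for any value of $Mm$ and with all partial waves included. The time-integrated deviation from the stationary Hawking flux is therefore unbounded for a massive field, in contrast with the finite transients found for massless fields or with a cosmological horizon.

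We have modelled the collapse by the state~\eqref{state}, rather than by solving the field equation inside a star, and we have kept the background fixed. The effect of the decreasing mass on the bound orbits, and the extension to rotating black holes, where some of the levels are superradiant, remain open.

\end{document}
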